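# Extensionality from spare codes: a short proof that Robinson arithmetic and adjunctive set theory are mutually interpretable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damnjanovic proved that Robinson arithmetic, the concatenation theory QT⁺, and five adjunctive set theories, with and without extensionality, are mutually interpretable. We give a short proof of the whole theorem. The main step is to obtain extensionality. We keep the least code of each set and reuse the remaining codes as names for the universe and for complements of singletons. No sorting, bisimulation or recursion on membership is needed.

## 1. Introduction

Write $U\le T$ if $U$ is relatively interpretable in $T$, where equality may be translated by a definable congruence. The theories in question are the following.

* **Q** is Robinson arithmetic. **IΔ₀**, also called IΣ₀, is Q with induction for bounded formulas.
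* **AST** has the axioms Empty Set, $\exists x\forall w\,(w\notin x)$, and Adjunction, $\forall x,y\,\exists z\,\forall w\,(w\in z\leftrightarrow w\in x\lor w=y)$. **EXT** says that sets with the same members are equal.
* **PS₀** (Kirby [8]) has a constant $0$, a binary operation $x;y$, and the axioms
$$0;x\ne0,\qquad (x;y);y=x;y,\qquad (x;y);z=(x;z);y,$$
$$(x;y);z=x;y\ \leftrightarrow\ (x;z=x\ \lor\ z=y).$$
**N** (Montagna and Mancini [9], in the formulation of [3]) consists of the first and last of these. In this language $z\in x$ abbreviates $x;z=x$.
* **QT⁺** has constants $a,b$, called *letters*, and an associative product. Its axioms say that no product is a letter; that letters can be cancelled on either side; that $ax\ne by$ and $xa\ne yb$; and that every non-letter has both the form $cy$ and the form $zd$ for some letters $c,d$. A last axiom explicitly defines a successor symbol, and so plays no part in interpretability.

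**Theorem** (Damnjanovic [3]). *The theories* Q, QT⁺, AST, AST+EXT, N, PS₀ *and* PS₀+EXT *are mutually interpretable.*

This comprises both Mutual Interpretability Theorems of [3].

### Previous proofs

Szmielew and Tarski announced that Q ≤ AST+EXT, and Collins and Halpern [2] published a proof. Nelson [12] essentially showed that AST ≤ Q. The main difficulty in the theorem is to interpret Adjunction and EXT together.

Damnjanovic does this by constructing canonical string codes inside QT⁺. The members are sorted, the separators are made as short as possible, and the code is rebuilt after each adjunction. The verifications occupy a technical report [4] of more than 650 pages.

A much shorter route to AST+EXT ≤ Q is contained in Chen [1, §3.2], who interprets a stronger set theory in IΔ₀+Ω₁. There sets are acyclic graphs and equality is bisimulation. One must construct bisimulation tables by a formalized recursion and prove by induction that they give a congruence. For the related theory of multisets, Sifnaios [14] formalizes sorted normal forms in Buss's $S^1_2$. Neither construction gives an interpretation in QT⁺.

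### What is new

The new idea is Lemma 1. It turns a non-extensional coding of sets into an extensional one by a three-case definition and one use of the least number principle. As a by-product, IΔ₀ interprets AST+EXT with unrestricted domain, true equality and a bounded membership formula. The interpretations of AST+EXT in [1] and [3] restrict the domain and redefine equality.

The use of a universal set is reminiscent of the Church–Oswald models (see [5]), but I have not seen it used to absorb duplicate codes. The resulting sets do not satisfy Foundation or Separation. Neither is an axiom of any theory in the theorem, but the method does not recover Chen's stronger result.

The rest of the proof adapts known coding devices, which are credited where they occur and verified in full. Sections 2 and 3 interpret AST+EXT and QT⁺ in IΔ₀. Section 4 interprets plain AST in QT⁺, and Section 5 closes the circle.

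### What is assumed

We quote two classical results.

**Fact A** (Mycielski, Pudlák and Stern [11, Appendix III]; see also [15]). Q ≤ AST.

**Fact B** (Wilkie; see [7, Ch. V, §5]). IΔ₀ ≤ Q.

Both are also quoted without proof in [3], and neither provides an interpretation of a set theory or a string theory. Unlike [3], we quote neither sequence coding in IΔ₀ nor the Montagna–Mancini theorem Q ≤ N.

We also use the first properties of IΔ₀ [7, Ch. I]. Each of its models is the nonnegative part of a discretely ordered commutative ring. A nonempty class defined by a bounded formula with parameters has a least element, and has a greatest element if it is bounded above.

We argue in arbitrary models. Each interpretation we construct is given by fixed formulas, so the completeness theorem yields the required provability. Each is one-dimensional, parameter-free, and translates equality as equality.

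## 2. Extensionality

Suppose numbers code sets of numbers, with many codes for the same set. We cannot simply identify two codes with the same members, since they may belong to different sets. Nor can we simply discard duplicates, since two surviving codes may differ only on discarded members. So we keep every number and give the duplicates new members.

**Lemma 1.** *Let $n\mathrel\varepsilon c$ be a bounded formula, and write $[c]=\{n:n\mathrel\varepsilon c\}$. Suppose that* IΔ₀ *proves:*

1. *$[0]=[1]=\varnothing$;*
2. *if $n\mathrel\varepsilon c$, then $n\le 2c$;*
3. *for all $c,m$ there is $d$ with $[d]=[c]\cup\{m\}$.*

*Then* AST+EXT ≤ IΔ₀.

*Proof.* Let $M\models\mathrm I\Delta_0$. Call $c$ *spare* if $[d]=[c]$ for some $d<c$, and *minimal* otherwise. By condition 2, the relation $[d]=[c]$ is expressed by a bounded formula. Hence every class $[c]$ has exactly one minimal code. The number $0$ is minimal, and $1$ is spare. Put
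$$
c^*=\begin{cases}
[c]&\text{if $c$ is minimal},\\
M&\text{if } c=1,\\
M\setminus\{c\}&\text{if $c$ is spare and } c\neq1.
\end{cases}
$$
Take all of $M$ as the domain, and let the members of $c$ be the elements of $c^*$.

*Empty Set.* We have $0^*=\varnothing$.

*Extensionality.* The map $c\mapsto c^*$ is injective on the minimal numbers, and it is injective on the spare numbers. Moreover, $c^*$ is bounded above when $c$ is minimal and unbounded when $c$ is spare. So the map is injective on $M$.

*Adjunction.* If $c$ is minimal, then $c^*\cup\{m\}=d^*$, where $d$ is the minimal code of $[c]\cup\{m\}$. If $c$ is spare, then $c^*$ omits at most one point, so $c^*\cup\{m\}$ is either $c^*$ or $M=1^*$. ∎

## 3. Strings and sets in IΔ₀

It is convenient to have an empty string. A *string monoid* is a monoid $K$, with identity $\lambda$ and letters $a,b$, such that letters can be cancelled on either side and
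$$K=\{\lambda\}\sqcup aK\sqcup bK=\{\lambda\}\sqcup Ka\sqcup Kb ,$$
where the unions are disjoint. Write $x\sqsubseteq y$, and call $x$ a *factor* of $y$, if $y=uxv$ for some $u,v$.

String monoids and models of QT⁺ are interchangeable. In a string monoid, looking at the first letter of $x$ shows that $xy=\lambda$ implies $x=y=\lambda$, and then that $xy$ is a letter only if $x=\lambda$ or $y=\lambda$. So $K\setminus\{\lambda\}$ is a model of QT⁺. Conversely, adjoining an identity to a model of QT⁺ gives a string monoid, directly by the axioms. This monoid is interpreted in the model by letting $a$ represent $\lambda$ and $ax$ represent $x$.

We now code strings by matrices. This coding goes back to Nielsen and Markov. Murwanashyaka [10] uses it to interpret concatenation theories, and Visser [17] uses it to code lists of numbers, essentially as in Lemma 3.

Fix $M\models\mathrm I\Delta_0$. Let $W$ be the monoid of matrices
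$$X=\begin{pmatrix}p&q\\ r&s\end{pmatrix},\qquad p,q,r,s\in M,\qquad ps=qr+1 .$$
These matrices are invertible over the ring of $M$, so $W$ is cancellative. Each has $p,s\ge1$, and so is entrywise at least the identity $I$. Therefore
$$Y\sqsubseteq X\quad\Longrightarrow\quad Y\le X\text{ entrywise}.\tag{1}$$
Code $X$ by the number $\langle\langle p,q\rangle,\langle r,s\rangle\rangle$, using the injective pairing $\langle x,y\rangle=(x+y)^2+x$. The code is at least $2$ and bounds every entry. Put
$$A^n=\begin{pmatrix}1&n\\0&1\end{pmatrix}\quad(n\in M),\qquad A=A^1,\qquad B=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
Here $A^n$ is only notation for the displayed matrix. We have $A^mA^n=A^{m+n}$.

**Lemma 2.** *$W$ is a string monoid with letters $A,B$. Hence* QT⁺ ≤ IΔ₀.

*Proof.* Left multiplication by $A$ or $B$ adds one row to the other. So $X\in AW$ iff $p\ge r$ and $q\ge s$, while $X\in BW$ iff $p\le r$ and $q\le s$. The two conditions cannot both hold, since the rows of $X$ differ. The matrix $I$ satisfies neither.

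Suppose $X$ satisfies neither. The case $p<r$, $q>s$ contradicts $ps>qr$. So $p>r$ and $q<s$, and
$$1=ps-qr\ge(r+1)(q+1)-qr=q+r+1.$$
Hence $q=r=0$ and $X=I$. This proves $W=\{I\}\sqcup AW\sqcup BW$. Transposition gives the other decomposition. ∎

**Lemma 3.** *The relation*
$$n\mathrel\varepsilon c\quad:\Longleftrightarrow\quad c\text{ codes some }X\in W\text{ with }BA^nB\sqsubseteq BX$$
*satisfies the hypotheses of Lemma 1. Hence* AST+EXT ≤ IΔ₀.

*Proof.* If $c$ codes $X$ and $BX=UBA^nBV$, then by (1) the number $n$ and the entries of $U,V$ are at most $2c$. So $\varepsilon$ has a bounded definition, and condition 2 holds. Condition 1 holds because $0$ and $1$ code no element of $W$.

For condition 3, we first observe:

> Every $Z\in W$ is uniquely of the form $A^kY$ with $Y\in W\setminus AW$.

For existence, take the greatest $k$ with $Z\in A^kW$. By (1), this is a bounded condition and such $k$ are bounded above. For uniqueness, $A^kY=A^lY'$ with $k<l$ would give $Y=A^{l-k}Y'\in AW$. So $k=l$, and then $Y=Y'$.

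The lower left entry of $BA^nB$ is $n+2$, so by (1) the code of $I$ has no $\varepsilon$-members. Numbers that code no element of $W$ have none either. We may therefore assume that $c$ codes some $X\in W$. Let $d$ code $A^mBX$. Both $BA^mB$ and $BX$ are factors of $BA^mBX$, so $[d]\supseteq[c]\cup\{m\}$.

Conversely, let $n\mathrel\varepsilon d$, say
$$BA^mBX=UBA^nBV.$$
If $U=I$, then $A^m(BX)=A^n(BV)$, and uniqueness gives $n=m$. Otherwise $U$ begins with $B$, so $U=BA^kY$ with $Y\notin AW$. Then
$$A^m(BX)=A^k(YBA^nBV),$$
and both bracketed matrices begin with $B$. Uniqueness gives $BX=YBA^nBV$, so $n\mathrel\varepsilon c$. ∎

## 4. Sets in QT⁺

We now interpret AST in an arbitrary string monoid. No induction is available, but we no longer need extensionality. A *tally* is a string $t$ with $a\not\sqsubseteq t$. We first arrange two properties.

* **(E)** If $xy=uv$, then there is $z$ such that either $u=xz$ and $y=zv$, or $x=uz$ and $v=zy$.
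* **(T)** For every $x$ there is a tally $t$ with $t\not\sqsubseteq x$.

Property (E) is Tarski's editor axiom. Apply it to $xy=u(cv)$, with $c$ a letter, and look at the first letter of $z$, if any, in the second alternative. This gives:

* **(E′)** If $xy=ucv$ with $c$ a letter, then there is $z$ such that either $x=ucz$ and $v=zy$, or $u=xz$ and $y=zcv$.

In particular, under (E) a product of tallies is a tally.

The next lemma uses Solovay's method of shortening, as does [3]. For its first step compare Ganea [6].

**Lemma 4.** *Every string monoid has a uniformly definable submonoid that is a string monoid satisfying* (E) *and* (T).

*Proof.* A submonoid that contains $a,b$ and is closed under factors is again a string monoid. It has the same factor relation, and it inherits (E) if that holds. We pass to such a submonoid twice.

*Step 1.* Call $x$ *good* if (E) holds for this $x$ and all $y,u,v$. The empty string is good: take $z=u$. A letter $c$ is good: if $cy=uv$, then either $u=\lambda$ and we take $z=c$, or $u=cz$ and $y=zv$.

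If $x$ and $x'$ are good, so is $xx'$. Indeed, let $xx'y=uv$. If $x=uz$ and $v=zx'y$, then $zx'$ is the required witness. Otherwise $u=xz$ and $x'y=zv$. The witness that goodness of $x'$ supplies for this last equation is then also a witness for $xx'$.

Let $K_1$ consist of the strings all of whose factors are good. It contains $\lambda,a,b$ and is closed under factors. To see that it is closed under products, let $x,y\in K_1$ and $xy=u(fv)$. Since $x$ is good, either $y=zfv$, or $x=uz$ and $zy=fv$. In the latter case $z$ is good, so either $z=fz'$, or $f=zz'$ and $y=z'v$. In every case $f$ is a factor of $x$ times a factor of $y$, and hence is good. So $K_1$ is a string monoid. It satisfies (E), since the witness in (E) is a factor of $u$ or $x$.

*Step 2.* Work in $K_1$. Say that a tally $t$ *bounds* $x$ if $tb=bt$ and $tb\not\sqsubseteq x$. If $s$ bounds $x$ and $t$ bounds $y$, then $st$ bounds $xy$. Indeed, $st$ is a tally commuting with $b$. If $stb=sbt$ were a factor of $xy$, then (E′), applied to the middle $b$, would give $sb\sqsubseteq x$ or $bt\sqsubseteq y$.

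Let $K_2$ consist of the strings bounded by some tally that also bounds itself. By the preceding paragraph $K_2$ is closed under products. It is clearly closed under factors. It contains $\lambda,a,b$, since $b$ bounds all three. If $t$ witnesses $x\in K_2$, then $t\in K_2$, so $tb$ is a tally in $K_2$ that is not a factor of $x$. Thus $K_2$ satisfies (E) and (T). ∎

From now on, work in a string monoid satisfying (E) and (T). We need two consequences of (E′), for tallies $t$ and $t'$.

* **(i)** If $taw=t'aw'$, then $t=t'$ and $w=w'$.
* **(ii)** If $ptq=uav$, then there is $z$ such that either $v=ztq$, or $u=ptz$ and $q=zav$.

For (i), since $a\not\sqsubseteq t$, (E′) gives $t'=tz$ and $aw=zaw'$. The tally $z$ cannot begin with $a$, so $z=\lambda$.

For (ii), apply (E′) to $(pt)q=uav$. This gives either the second alternative of (ii), or $pt=uaz'$ and $v=z'q$. In the latter case (E′) and $a\not\sqsubseteq t$ give $z'=zt$, so $v=ztq$.

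Following Quine [13], we use a tally as the separator in a list. (See Visser [16] for related codings.) For a tally $t$ put
$$L(t,w)=\{x:\ t\not\sqsubseteq x\ \text{ and }\ taxat\sqsubseteq tw\}.$$

**Lemma 5.** *If $t$ is a tally and $t\not\sqsubseteq y$, then $L(t,ayatw)=L(t,w)\cup\{y\}$.*

*Proof.* The inclusion $\supseteq$ is immediate. For the converse, suppose that $t\not\sqsubseteq x$ and
$$p\,t\,(axatq)=t\,a\,(yatw).$$
By (ii) there are two cases.

*Case 1: $yatw=zt(axatq)$.* Apply (ii) again, with $u=y$ and $v=tw$. Since $t\not\sqsubseteq y$, we get $tw=z'taxatq$. So $x\in L(t,w)$.

*Case 2: $t=ptz$ and $axatq=zayatw$.* Here $\lambda$ and $z$ are tallies, so (i) gives $x(atq)=y(atw)$. By (E) and the symmetry between $(x,q)$ and $(y,w)$, we may assume that $x=yr$ and $atw=ratq$. If $r\neq\lambda$, then $r=ar'$ and $tw=r'atq$. Since $a\not\sqsubseteq t$, (E′) then gives $t\sqsubseteq r'\sqsubseteq x$, a contradiction. So $x=y$. ∎

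A new member may contain the current separator. To avoid having to change separators inside a list, we admit only those classes that can already be listed with every sufficiently long separator.

**Lemma 6.** AST ≤ QT⁺.

*Proof.* By Section 3 and Lemma 4, QT⁺ interprets a string monoid satisfying (E) and (T). Work in it. Call a class $X$ *listable* if there is a tally $s$ such that, for every tally $t$ with $s\sqsubseteq t$, there is $w$ with $X=L(t,w)$.

The empty class is listable, since $L(t,\lambda)=\varnothing$ for every tally $t$. Suppose that $X$ is listable with witness $s$, and let $y$ be any string. By (T), choose a tally $s'\not\sqsubseteq y$. Every tally $t$ with $ss'\sqsubseteq t$ satisfies $s\sqsubseteq t$ and $t\not\sqsubseteq y$. So, by Lemma 5, $X\cup\{y\}$ is listable with witness $ss'$.

Now define membership. If $e=taw$, where $t$ is a tally and $L(t,w)$ is listable, let the members of $e$ be the elements of $L(t,w)$. Let every other string have no members. This is a first-order definition, and it is unambiguous by (i). The classes so represented are exactly the listable ones, so Empty Set and Adjunction hold. ∎

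## 5. Proof of the theorem

With $z\in x$ read as $x;z=x$, the two axioms of N say that $0$ is empty and that the members of $x;y$ are $y$ and the members of $x$. So AST ≤ N. Also N ⊆ PS₀ ⊆ PS₀+EXT.

In AST+EXT, the empty set and $x\cup\{y\}$ are unique, so they define $0$ and $x;y$. By extensionality, $x;z=x$ is equivalent to $z\in x$. This gives the first and last axioms of PS₀, and EXT in its language. The other two axioms equate sets with the same members. So PS₀+EXT ≤ AST+EXT.

Together with Fact A, Lemma 3 and Fact B, this gives
$$\mathrm Q\le\mathrm{AST}\le\mathrm N\le\mathrm{PS}_0\le\mathrm{PS}_0{+}\mathrm{EXT}\le\mathrm{AST}{+}\mathrm{EXT}\le\mathrm I\Delta_0\le\mathrm Q .$$
Lemmas 6 and 2 place QT⁺ between two members of this cycle:
$$\mathrm{AST}\le\mathrm{QT}^+\le\mathrm I\Delta_0 .$$
Since interpretations compose, all these theories are mutually interpretable. ∎
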